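\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\avg}[1]{\langle #1\rangle}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\pagestyle{plain}

\title{On Multidimensional Scaling with Arbitrary Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study {\em multidimensional scaling (MDS)} with the Kamada--Kawai objective, which asks for a map of $n$ objects into $\R^k$ that minimizes the mean squared relative error of their distances. The known algorithm with additive error $\epsilon$ takes time exponential in the aspect ratio $\Delta$ of the input, and it has been open whether a polynomial dependence on $\Delta$ is possible. We show that the answer depends on the triangle inequality. For every metric and every $k$, a randomized algorithm attains additive error $\epsilon$ in $f(\epsilon)\,n^2$ time, with no dependence on $\Delta$. For general dissimilarities, a fixed additive error is NP-hard to attain, already for $k=2$ and $\Delta\le n$. The algorithm adapts the perturbation approach that Chen, Huang, Liu, and Xu developed for clustering induced Voronoi diagrams. Its main new ingredient is {\em influence smoothing}, which converts any solution of a softened objective into a solution of the true objective with almost no loss.
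\end{abstract}

\section{Introduction}

Multidimensional scaling (MDS) is a standard method for visualizing data and drawing graphs \cite{GKN04,KK89,Kru64}. Its input is a set $P$ of $n\ge2$ objects with a positive dissimilarity $d(p,q)=d(q,p)$ for every two of them. Its output is an {\em embedding} $x:P\to\R^k$. In the formulation of Kamada and Kawai \cite{KK89}, the goal is to minimize the {\em stress}
\[
S(x)=\frac1{n^2}\sum_{p\ne q}\Big(1-\frac{\norm{x(p)-x(q)}}{d(p,q)}\Big)^2 .
\]
A constant map has stress below $1$, so the minimum $\OPT_k$ lies in $[0,1)$ and an additive error is a natural target. Typically $d$ is a metric, such as the shortest-path metric of a graph.

The known guarantees depend on the {\em aspect ratio} $\Delta$, the largest dissimilarity divided by the smallest. Demaine, Hesterberg, Koehler, Lynch, and Urschel \cite{DHKLU21} proved that exact minimization is NP-hard even for metrics. For constant $k$, they obtained stress $\OPT_k+\epsilon$ in $n^2\,2^{\mathrm{poly}(\Delta/\epsilon)}$ time. Bakshi, Cohen-Addad, Hopkins, Jayaram, and Lattanzi \cite{BCHJL25} reduced the time to $n^{O(1)}2^{\mathrm{poly}(\log\Delta/\epsilon)}$, but for the weaker guarantee $O(\log\Delta)\cdot\OPT_k^{\Omega(1)}+\epsilon$. Neither bound is polynomial when $\Delta$ is polynomial in $n$, as it is for grids and for most geometric data. These works leave open whether stress $\OPT_k+\epsilon$ can be reached in time polynomial in $n$ and $\Delta$.

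There are three obstacles. (I) The distances may occupy arbitrarily many scales, so no single grid of bounded size can hold the embedding. (II) The cost of a pair is unbounded, so a few very close pairs can outweigh all the others, and sampling does not detect them. (III) Close pairs form chains, so we cannot simply contract them.

We resolve the question as follows. If $d$ is a metric, an embedding of expected stress at most $\OPT_k+\epsilon$ can be computed in $2^{2^{O(\epsilon^{-8})}}n^2$ time (Theorem \ref{the-main}). For fixed $\epsilon$ this is linear in the size of the distance matrix, and it is independent of both $\Delta$ and $k$. If $d$ need not satisfy the triangle inequality, then for some constant $\epsilon_0>0$ it is NP-hard to approximate $\OPT_2$ within an additive $\epsilon_0$, even when $\Delta\le n$ (Theorem \ref{the-hard}). To our knowledge, these are the first polynomial-time additive scheme for all metrics and the first hardness result for a constant additive error. We do not obtain a multiplicative approximation, and the dependence on $\epsilon$ makes the algorithm a theoretical one.

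Our starting point is the approximate influence decomposition of Chen, Huang, Liu, and Xu \cite{CHLX13}. They consider functions that are invariant under similarities and that change little when each point moves by a small fraction of its distance to a query point. For such functions, a tight cluster can be treated as one heavy point, and a tree of distances tells how precisely each cluster must be located. This gives a decomposition whose size does not depend on the aspect ratio, after which a separate assignment step picks a solution for each part. The stress has the same invariance, and the cost of a distant pair has the same stability. We use this idea twice: to locate all points with a bounded number of labels, and to let each point copy the position of a nearby representative. Their third condition, local domination, allows them to discard distant points when close ones dominate. For the stress, close pairs can dominate the cost while distant pairs determine the shape, so neither can be discarded. Influence smoothing is designed for this situation.

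Several other techniques are related to ours. Anderson, Bakshi, and Hopkins \cite{ABH25} gave an additive scheme for the unnormalized objective $\sum(d(p,q)-\norm{x(p)-x(q)})^2$, in which close pairs carry no extra weight. The reduction of MDS to a dense labeling problem is from \cite{DHKLU21}. We solve such problems by the exhaustive sampling of \cite{AKK99,GGR98}, which was applied to metric inputs in \cite{FK01}. Our anchors form a density net in the sense of \cite{CDG06}. Our smoothing is a random partition of unity in the spirit of Lee and Naor \cite{LN05}, and its weights are the normalized stable variables of Kingman \cite{Kin75}. We prove everything we need from these works.

Section \ref{sec-ov} outlines the approach, and Section \ref{sec-soft} defines the softened objective. Section \ref{sec-smooth} presents influence smoothing. Section \ref{sec-metric} gives the algorithm for metrics, and Section \ref{sec-hard} gives the hardness result for general dissimilarities.

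\section{Overview of Approximate MDS}
\label{sec-ov}

For a function $g$ on ordered pairs, let $\avg{g}=n^{-2}\sum_{p\ne q}g(p,q)$. The {\em stretch} of a pair under $x$ is $s_x(p,q)=\norm{x(p)-x(q)}/d(p,q)$, so that $S(x)=\avg{(1-s_x)^2}$. The minimum $\OPT_k$ is attained, because the sublevel sets of $S$ are compact up to translation. By Minkowski's inequality,
\begin{equation}\label{eq-energy}
S(x)\le1\quad\Longrightarrow\quad\avg{s_x^2}\le4 .
\end{equation}

Until Section \ref{sec-hard}, $d$ is a metric, and $B(p,r)$ denotes the set of points of $P$ at distance at most $r$ from $p$. We fix $\gamma\le1/100$ with $1/\gamma$ an integer; eventually $\gamma=\Theta(\epsilon)$. All constants hidden in $O(\cdot)$ are absolute. Running times refer to a real RAM with elementary functions and uniform random numbers.

We first replace the stress by a {\em soft stress}. It raises very small distances to a floor that depends on the local density, and it charges an extra penalty for stretching pairs whose distance is near or below the floor. For a suitable floor, an optimal embedding has soft stress at most $\OPT_k+O(\gamma)$. Two tasks remain.

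The first is the {\em assignment problem} of nearly minimizing the soft stress. Because of the floor, each point needs to be located only up to a fixed fraction of its local scale. A tree on at most $1/\gamma$ heavy points then reduces the task to a dense labeling problem with a bounded number of labels.

The second is the {\em smoothing problem}. An embedding $y$ of small soft stress may separate two points that are much closer than the floor, and its true stress may be huge. Averaging $y$ over small balls would repair this, but it could also collapse the embedding, since nearby points may be scattered widely by $y$. We instead let most points almost copy the position of one random nearby representative, and we interpolate between representatives. This raises three difficulties.
\begin{enumerate}
\item[(1)] No point may be overused as a representative, although neighboring balls can have very different cardinalities.
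\item[(2)] The interpolation weights must be concentrated on one representative, yet vary smoothly from point to point.
\item[(3)] The cost of all pairs below the floor must be charged to the penalty, with a factor that does not depend on the floor.
\end{enumerate}

\section{Soft Stress Function}
\label{sec-soft}

We begin with the scale at which a point sees a constant fraction of the input.

\begin{definition}
The {\em local scale} $\rho(p)$ is the smallest radius $r$ such that $|B(p,r)|>\max\{\gamma n,1\}$. We write $\rho(p,q)=\max\{\rho(p),\rho(q)\}$.
\end{definition}

\begin{lemma}\label{lem-scale}
We have $\rho(p)>0$ and $|\rho(p)-\rho(q)|\le d(p,q)$. At most $2\gamma n^2$ ordered pairs $p\ne q$ satisfy $d(p,q)<\rho(p,q)$.
\end{lemma}
\begin{proof}
The ball $B(p,\rho(p))$ has at least two points and is contained in $B(q,\rho(p)+d(p,q))$. This gives the first two claims. By minimality of $\rho(p)$, at most $\gamma n$ points $q\ne p$ have $d(p,q)<\rho(p)$. \qed
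\end{proof}

\begin{definition}
A {\em level} is a number $t=\gamma^{j+1}$ with $j\in\{1,\ldots,\gamma^{-5}\}$. For a level $t$, let
\[
r(p)=t\rho(p),\qquad r(p,q)=t\rho(p,q),\qquad D(p,q)=\max\{d(p,q),r(p,q)\}.
\]
A pair is {\em far} if $d(p,q)\ge r(p,q)/\gamma$, and {\em short} if $d(p,q)\le2r(p,q)/\gamma$; it may be both. The {\em soft stretch} of an embedding $y$ is $\tilde s_y(p,q)=\norm{y(p)-y(q)}/D(p,q)$. Let $e_y=\tilde s_y^{\,2}$ on short pairs and $e_y=0$ elsewhere. The {\em soft stress} of $y$ is
\[
\Phi_t(y)=\avg{(1-\tilde s_y)^2}+\gamma^{-4}\avg{e_y}.
\]
\end{definition}

Note that $t\le10^{-4}$, that $|r(p)-r(q)|\le t\,d(p,q)$, and that $\tilde s_y(p,p)=e_y(p,p)=0$. The next lemma plays the role of the locality property of \cite{CHLX13}. It describes what happens when both ends of a pair are perturbed.

\begin{lemma}[Locality]\label{lem-loc}
Let $d(p,b)\le3r(p)$ and $d(q,b')\le3r(q)$, where possibly $p=q$.
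\begin{enumerate}
\item[(a)] If $(p,q)$ is far, then $b\ne b'$, $D(b,b')=d(b,b')$, and $|d(b,b')-d(p,q)|\le6\gamma\,d(p,q)$.
\item[(b)] If $(p,q)$ is not far, then $(b,b')$ is short and $D(b,b')\le d(p,q)+6r(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|d(b,b')-d(p,q)|\le6r(p,q)$ and $|r(b,b')-r(p,q)|\le3t\,r(p,q)$. In case (a), $6r(p,q)\le6\gamma\,d(p,q)$ and $d(b,b')\ge94r(p,q)>r(b,b')$. In case (b), $d(b,b')\le(1/\gamma+6)r(p,q)\le2r(b,b')/\gamma$. Both $d(b,b')$ and $r(b,b')$ are at most $d(p,q)+6r(p,q)$. \qed
\end{proof}

Although the penalty has a large coefficient, each pair contributes to it substantially at only a few levels.

\begin{lemma}\label{lem-level}
If $S(x)\le1$, then $\Phi_t(x)\le S(x)+18\gamma$ for some level $t$.
\end{lemma}
\begin{proof}
Since $0\le\tilde s_x\le s_x$, we have $(1-\tilde s_x)^2\le1+(1-s_x)^2$. The two stretches agree unless $d(p,q)<\rho(p,q)$. By Lemma \ref{lem-scale}, $\avg{(1-\tilde s_x)^2}\le S(x)+2\gamma$ at every level.

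Fix a pair and let $\kappa=d(p,q)/\rho(p,q)$. At level $t$, $e_x=s_x^2\min\{1,\kappa^2/t^2\}$ if $\kappa\le2t/\gamma$, and $e_x=0$ otherwise. At most two levels lie in $[\gamma\kappa/2,\kappa]$, and the sum of $\kappa^2/t^2$ over the levels $t>\kappa$ is at most $2$. Hence the sum of $e_x$ over all levels is at most $4s_x^2$. By (\ref{eq-energy}), one of the $\gamma^{-5}$ levels has $\avg{e_x}\le16\gamma^5$. \qed
\end{proof}

Finally, a random projection as in \cite{JL84} bounds the dimension that we need.

\begin{lemma}\label{lem-dim}
If $k>k'=\gamma^{-2}$, then $\OPT_{k'}\le\OPT_k+7\gamma$.
\end{lemma}
\begin{proof}
Compose an optimal embedding $x$ with a $k'\times k$ matrix of independent $N(0,1/k')$ entries, obtaining $x'$. Each stretch is multiplied by a variable $\xi\ge0$ with $\E(\xi-1)^2\le\E(\xi^2-1)^2=2/k'$. By (\ref{eq-energy}), some matrix gives $\avg{(s_{x'}-s_x)^2}\le8\gamma^2$. Then $S(x')\le(\sqrt{\OPT_k}+3\gamma)^2\le\OPT_k+7\gamma$. \qed
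\end{proof}

\section{Influence Smoothing}
\label{sec-smooth}

In this section we fix a level $t$ and an arbitrary embedding $y$. We construct a random embedding $x$ whose expected stress is not much larger than $\Phi_t(y)$.

\subsection{Representatives (for Difficulty (1))}

Every point $a\in P$ acts as a {\em center} that influences the points within distance $r(a)$. Let
\[
h_a(p)=\max\Big\{0,\,1-\frac{d(a,p)}{r(a)}\Big\},\qquad F(p)=\sum_{a}h_a(p)^2,\qquad \pi_p(a)=\frac{h_a(p)^2}{F(p)} .
\]
Here $F(p)\ge1$ is the joint influence on $p$, and $\pi_p$ is a probability distribution on the centers.

The total share $w_a=\sum_p\pi_p(a)$ of a center can be very large or very small. To correct for this, $a$ draws a {\em representative} from the distribution
\[
R_a(b)=\frac{\pi_b(a)+\gamma\cdot\mathbf 1[b=a]}{w_a+\gamma}.
\]
Choosing a center from $\pi_p$ and then its representative gives the distribution $T_p(b)=\sum_a\pi_p(a)R_a(b)$.

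\begin{lemma}\label{lem-rep}
For every $b\in P$, we have $\sum_aR_a(b)\le2/\gamma$ and $\sum_pT_p(b)\le1+\gamma$. If $T_p(b)>0$, then $d(p,b)\le3r(p)$.
\end{lemma}
\begin{proof}
The numerators of $R_a(b)$ add up to $1+\gamma$ as $a$ ranges over $P$. The first bound follows because every denominator is at least $\gamma$. The second follows because $\sum_pT_p(b)=\sum_aw_aR_a(b)$ and every denominator is at least $w_a$. If $T_p(b)>0$, then $p$ and $b$ are both within distance $r(a)$ of some center $a$. Since $r(a)\le r(p)+t\,r(a)$, we get $d(p,b)\le2r(p)/(1-t)\le3r(p)$. \qed
\end{proof}

\subsection{Random Weights (for Difficulty (2))}

Let $\theta=\gamma^2$. A {\em positive $\theta$-stable} variable is a random variable $G>0$ with $\E e^{-uG}=e^{-u^\theta}$ for all $u\ge0$. It can be sampled from two uniform variables in constant time \cite{Kan75}. When independent copies are rescaled and normalized, one of them usually takes almost all the weight. The following classical identities make this precise.

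\begin{lemma}\label{lem-stable}
Let $\lambda_a\ge0$ be finitely many numbers with sum $\lambda>0$, and let the $G_a$ be independent positive $\theta$-stable variables. Put $X_a=\lambda_a^{1/\theta}G_a$, $X=\sum_aX_a$, and $\phi_a=X_a/X$. Then
\[
\E\phi_a=\frac{\lambda_a}{\lambda},\qquad \E[\phi_a\phi_{a'}]=\theta\,\frac{\lambda_a\lambda_{a'}}{\lambda^2}\quad(a\ne a').
\]
\end{lemma}
\begin{proof}
Differentiating $\E e^{-uX_a}=e^{-\lambda_au^\theta}$ gives $\E[X_ae^{-uX_a}]=\theta\lambda_au^{\theta-1}e^{-\lambda_au^\theta}$. Since $1/X=\int_0^\infty e^{-uX}du$ and $1/X^2=\int_0^\infty ue^{-uX}du$, independence yields
\[
\E\phi_a=\int_0^\infty\theta\lambda_au^{\theta-1}e^{-\lambda u^\theta}du,\qquad
\E[\phi_a\phi_{a'}]=\int_0^\infty\theta^2\lambda_a\lambda_{a'}u^{2\theta-1}e^{-\lambda u^\theta}du .
\]
Substituting $v=u^\theta$ gives the stated values. \qed
\end{proof}

\begin{algorithm}[h]
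\caption{Smooth$(y,t)$}
\label{alg-smooth}
\textbf{Input:} An embedding $y$ and a level $t$.\\
\textbf{Output:} A random embedding $x$.
\begin{algorithmic}[1]
\State For each $a\in P$, draw a representative $b_a$ from $R_a$ and a positive $\theta$-stable variable $G_a$, all independently. Let $Y_a=y(b_a)$.
\State For all $a,p\in P$, let $\phi_a(p)=h_a(p)^{2/\theta}G_a\big/\sum_{a'}h_{a'}(p)^{2/\theta}G_{a'}$.
\State Output $x(p)=\sum_a\phi_a(p)Y_a$ for each $p\in P$.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg-smooth} takes $O(kn^2)$ time. By Lemma \ref{lem-stable}, $\E\phi_a(p)=\pi_p(a)$.

\subsection{Algorithm Analysis (for Difficulty (3))}

We split the pairs $p\ne q$ into three classes. Besides the far pairs, a pair is {\em tight} if $d(p,q)\le\min\{r(p),r(q)\}/4$, and it is {\em middle} if it is neither far nor tight. All sums below are over ordered pairs.

Let $\mu_p$ be the mean of $y(b)$ for $b$ drawn from $T_p$, and let $V_p=\E\norm{y(b)-\mu_p}^2$. Define
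\[
V(p,q)=\sum_{b,b'}T_p(b)T_q(b')\norm{y(b)-y(b')}^2=V_p+V_q+\norm{\mu_p-\mu_q}^2 .
\]

\begin{lemma}\label{lem-far}
$n^{-2}\sum_{\rm far}\E(1-s_x(p,q))^2\le(1+\gamma)^3\avg{(1-\tilde s_y)^2}+O(\gamma)\avg{\tilde s_y^{\,2}}$.
\end{lemma}
\begin{proof}
Fix a far pair $(p,q)$. After running the algorithm, pick a center $a$ with probability $\phi_a(p)$ and let $b=b_a$. Pick $b'$ for $q$ in the same way, with fresh randomness. No center influences both $p$ and $q$, since that would give $d(p,q)\le3r(p)$. Hence $b$ and $b'$ are independent, with distributions $T_p$ and $T_q$.

Given the outcome of the algorithm, $x(p)$ is the mean of $y(b)$. By Lemma \ref{lem-stable},
\[
\E\norm{x(p)-y(b)}^2=\frac12\sum_{a\ne a'}\E\big[\phi_a(p)\phi_{a'}(p)\big]\,\E\norm{Y_a-Y_{a'}}^2\le\frac\theta2V(p,p)=\theta V_p ,
\]
and likewise for $q$. Write $s=s_x(p,q)$ and $\tilde s=\tilde s_y(b,b')$. Lemmas \ref{lem-rep} and \ref{lem-loc}(a) give
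\[
|s-\tilde s|\le\frac{\norm{x(p)-y(b)}+\norm{x(q)-y(b')}}{d(p,q)}+6\gamma\tilde s
\]
and $V_p+V_q\le V(p,q)\le2d(p,q)^2\,\E\tilde s^2$. Therefore $\E(s-\tilde s)^2\le3(2\theta+36\gamma^2)\E\tilde s^2=O(\gamma^2)\E\tilde s^2$. From $(1-s)^2\le(1+\gamma)(1-\tilde s)^2+(1+1/\gamma)(s-\tilde s)^2$, we obtain
\[
\E(1-s)^2\le\sum_{b\ne b'}T_p(b)T_q(b')\Big((1+\gamma)\big(1-\tilde s_y(b,b')\big)^2+O(\gamma)\,\tilde s_y(b,b')^2\Big).
\]
When we sum over all far pairs, each $(b,b')$ receives total weight at most $(1+\gamma)^2$, by Lemma \ref{lem-rep}. \qed
\end{proof}

\begin{lemma}\label{lem-mid}
$n^{-2}\sum_{\rm middle}\E s_x(p,q)^2=O(1)\avg{e_y}$.
\end{lemma}
\begin{proof}
By Jensen's inequality and $\E\phi_a(p)=\pi_p(a)$, we have $\E\norm{x(p)-\mu_p}^2\le V_p$. Thus $\E\norm{x(p)-x(q)}^2\le3V(p,q)$ for every pair. A middle pair satisfies $r(p,q)\le\min\{r(p),r(q)\}+t\,d(p,q)\le5d(p,q)$. By Lemma \ref{lem-loc}(b), every $(b,b')$ with $T_p(b)T_q(b')>0$ is short and has $D(b,b')\le31d(p,q)$. Hence
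\[
\E s_x(p,q)^2\le3\cdot31^2\sum_{b,b'}T_p(b)T_q(b')\,e_y(b,b').
\]
Summing and applying Lemma \ref{lem-rep} completes the proof. \qed
\end{proof}

The tight pairs are the ones that can be arbitrarily close. In the next proof, the number of tight partners of a point cancels against the joint influence on that point. This is why no assumption on the growth of balls is needed.

\begin{lemma}\label{lem-tight}
$n^{-2}\sum_{\rm tight}\E s_x(p,q)^2=O(\gamma^{-3})\avg{e_y}$.
\end{lemma}
\begin{proof}
Fix a tight pair $(p,q)$, and let $A$ be the set of centers with $h_a(p)+h_a(q)>0$. For $a\in A$ and $\tau\in[0,1]$, define
\[
g_a(\tau)=(1-\tau)h_a(p)+\tau h_a(q),\qquad F_\tau=\sum_{a\in A}g_a(\tau)^2,\qquad\pi_\tau(a)=g_a(\tau)^2/F_\tau .
\]
The derivative with respect to $\tau$ satisfies $|\dot g_a|\le d(p,q)/r(a)$.

We need two estimates. Let $N(p)=|B(p,r(p)/4)|$. A center $a$ in this ball is within distance $r(p)/2$ of both $p$ and $q$, and $r(a)\ge(1-t)r(p)$. So $g_a(\tau)\ge1/3$, and by symmetry
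\begin{equation}\label{eq-F}
F_\tau\ge\max\{N(p),N(q)\}/9 .
\end{equation}
Also, $F_\tau\ge(1-\tau)^2F(p)+\tau^2F(q)$ and $g_a(\tau)^2\le2(1-\tau)^2h_a(p)^2+2\tau^2h_a(q)^2$. Hence
\begin{equation}\label{eq-pi}
\pi_\tau(a)\le2\pi_p(a)+2\pi_q(a).
\end{equation}

Let $\phi_a(\tau)$ be proportional to $g_a(\tau)^{2/\theta}G_a$ and sum to $1$. The curve $X(\tau)=\sum_{a\in A}\phi_a(\tau)Y_a$ is continuous on $[0,1]$ and joins $x(p)$ to $x(q)$. For $0<\tau<1$, put $f_a=2\dot g_a/(\theta g_a)$. Then $\dot\phi_a=\phi_a(f_a-\sum_{a'}\phi_{a'}f_{a'})$, and so
\[
\dot X=\sum_{a,a'\in A}\phi_a\phi_{a'}f_a\,(Y_a-Y_{a'}).
\]
The products $\phi_a\phi_{a'}$ sum to $1$, and the terms with $a=a'$ vanish. Jensen's inequality and Lemma \ref{lem-stable} give
\[
\E\norm{\dot X}^2\le\theta\sum_{a,a'\in A}\pi_\tau(a)\pi_\tau(a')f_a^2\,W(a,a')=\frac4\theta\sum_{a,a'\in A}\frac{\dot g_a^2}{F_\tau}\,\pi_\tau(a')\,W(a,a'),
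\]
where $W(a,a')=\sum_{b,b'}R_a(b)R_{a'}(b')\norm{y(b)-y(b')}^2$. Since $\norm{x(p)-x(q)}^2\le\int_0^1\norm{\dot X}^2d\tau$, estimates (\ref{eq-F}) and (\ref{eq-pi}) yield
\begin{equation}\label{eq-tight}
\E s_x(p,q)^2\le\frac{72}\theta\sum_{a,a'\in A}\Big(\frac{\pi_p(a')}{N(p)}+\frac{\pi_q(a')}{N(q)}\Big)\frac{W(a,a')}{r(a)^2}.
\end{equation}

For $a\in A$ we have $d(a,p)\le r(a)+r(p)/4$, and therefore $0.99r(p)\le r(a)\le1.01r(p)$. Every possible representative of a center in $A$ thus lies within distance $3r(p)$ of $p$. Apply Lemma \ref{lem-loc}(b) to the pair $(p,p)$. It shows that each $(b,b')$ occurring in $W(a,a')$ is short and has $D(b,b')\le6r(p)\le7r(a)$. Consequently,
\[
\frac{W(a,a')}{r(a)^2}\le49\sum_{b,b'}R_a(b)R_{a'}(b')\,e_y(b,b').
\]
Substitute this into (\ref{eq-tight}) and extend the sum to all $a,a'\in P$. A point $p$ has at most $N(p)$ tight partners, and the two terms in the parentheses are symmetric. Summing over all tight pairs gives
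\[
\sum_{\rm tight}\E s_x(p,q)^2\le\frac{O(1)}\theta\sum_{b,b'}\Big(\sum_aR_a(b)\Big)\Big(\sum_pT_p(b')\Big)e_y(b,b').
\]
By Lemma \ref{lem-rep}, the right side is $O(\theta^{-1}\gamma^{-1})\,n^2\avg{e_y}$. \qed
\end{proof}

\begin{theorem}\label{the-smooth}
For every embedding $y$ and every level $t$, the output $x$ of Smooth$(y,t)$ satisfies $\E S(x)\le(1+O(\gamma))\,\Phi_t(y)+O(\gamma)$.
\end{theorem}
\begin{proof}
We have $\avg{\tilde s_y^{\,2}}\le2+2\Phi_t(y)$. By Lemma \ref{lem-far}, the far pairs contribute at most $(1+O(\gamma))\Phi_t(y)+O(\gamma)$. Every other pair has $d(p,q)<\rho(p,q)$ and costs at most $1+s_x^2$. By Lemmas \ref{lem-scale}, \ref{lem-mid}, and \ref{lem-tight}, these pairs contribute at most $2\gamma+O(\gamma^{-3})\avg{e_y}$. Finally, $\avg{e_y}\le\gamma^4\Phi_t(y)$. \qed
\end{proof}

\section{MDS for Metrics}
\label{sec-metric}

It remains to nearly minimize the soft stress. We first describe a family of embeddings with a bounded number of choices per point, and then search this family.

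\subsection{Anchor Tree and Labels}

Scan the points in nondecreasing order of $\rho$. Make $p$ an {\em anchor} if the ball $B_p=B(p,\rho(p))$ is disjoint from the balls of all earlier anchors. There are at most $1/\gamma$ anchors, and distinct anchors satisfy $d(z,z')>\rho(z,z')$. Each point $p$ has an anchor $z(p)$ whose ball meets $B_p$ and for which $\rho(z(p))\le\rho(p)$. Thus $d(p,z(p))\le2\rho(p)$, and at every level $t$,
\begin{equation}\label{eq-anchor}
\rho(p,q)\le D(p,q)/t,\qquad d(z(p),z(q))\le5D(p,q)/t .
\end{equation}
The {\em anchor tree} is a rooted minimum spanning tree of the anchors. The anchors and their tree correspond to the heavy points and the distance-tree of \cite{CHLX13}.

Suppose that each non-root anchor $z$ has a label $u(z)\in\R^k$ and each point $p$ has a label $v(p)\in\R^k$. We call $u$ a {\em frame}. Put $c=0$ at the root, and $c(z)=c(z')+d(z,z')u(z)$ when $z'$ is the parent of $z$. The labels define the embedding
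\[
y(p)=c(z(p))+\rho(p)v(p).
\]

\begin{lemma}\label{lem-label}
If every label moves by at most $\xi$, then every soft stretch changes by at most $6\xi/(\gamma t)$.
\end{lemma}
\begin{proof}
The tree path from $z(p)$ to $z(q)$ has at most $1/\gamma$ edges. As the tree is a minimum spanning tree, none of them is longer than $d(z(p),z(q))$. By (\ref{eq-anchor}), $y(p)-y(q)$ moves by at most $\xi(5/\gamma+2)D(p,q)/t$. \qed
\end{proof}

For a level $t$, define
\[
M=\gamma^{-4}t^{-1},\qquad\eta=\gamma^{11}t^3,\qquad\Sigma_t=\{v\in(\eta/k)\mathbb Z^k:\norm v\le M\}.
\]
Comparing with the all-zero labels, Lemma \ref{lem-label} shows that labels of norm at most $M$ give soft stretches at most $6\gamma^{-5}t^{-2}$. The cost of a pair in $\Phi_t$ is at most $1+2\gamma^{-4}\tilde s^2$, so for such labels it is at most
\[
C_t=1+72\gamma^{-14}t^{-4}.
\]

\begin{lemma}\label{lem-grid}
If $S(x)\le1$, then for every level $t$ some labels in $\Sigma_t$ define an embedding $y$ with $\Phi_t(y)\le\Phi_t(x)+O(\gamma)$.
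\end{lemma}
\begin{proof}
Let $c(z)$ be the mean of $x$ over $B_z$, and translate $x$ so that $c=0$ at the root. For distinct anchors $z,z'$, the set $B_z\times B_{z'}$ has at least $\gamma^2n^2$ pairs, each at distance at most $3d(z,z')$. By (\ref{eq-energy}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-c}
\norm{c(z)-c(z')}\le6d(z,z')/\gamma .
\end{equation}
So $c$ is given by a frame whose labels have norm at most $6/\gamma\le M$.

Let $v(p)=(x(p)-c(z(p)))/\rho(p)$. Together with this frame, these labels define $x$ exactly. All points of $B_{z(p)}$ are within distance $3\rho(p)$ of $p$, so $\norm{v(p)}^2\le\frac9{\gamma n}\sum_{q\ne p}s_x(p,q)^2$. By (\ref{eq-energy}),
\begin{equation}\label{eq-v}
\frac1n\sum_p\norm{v(p)}^2\le36/\gamma .
\end{equation}

Call $p$ an {\em outlier} if $\norm{v(p)}>M$. By (\ref{eq-v}), the fraction of outliers is at most $36\gamma^7t^2$. Reset their labels to $0$. Pairs without an outlier are unaffected. If $p$ is an outlier, then by (\ref{eq-anchor}) and (\ref{eq-c}) the new soft stretch of $(p,q)$ is at most $(30/\gamma+\norm{v(q)})/t$. By (\ref{eq-v}), the new cost of $(p,q)$, averaged over $q$, is $O(\gamma^{-6}t^{-2})$. Thus $\Phi_t$ increases by $O(\gamma)$.

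Now round every coordinate of every label toward zero, to a multiple of $\eta/k$. Each label moves by at most $\eta$ and ends in $\Sigma_t$. On the range $[0,6\gamma^{-5}t^{-2}]$, the cost of a pair is an $O(\gamma^{-9}t^{-2})$-Lipschitz function of its soft stretch. By Lemma \ref{lem-label}, $\Phi_t$ changes by $O(\eta\gamma^{-10}t^{-3})=O(\gamma)$. \qed
\end{proof}

\subsection{Assignment Algorithm}

Fix a level $t$ and a frame $u$ with labels in $\Sigma_t$. The soft stress is then a function of the point labels, of the form
\[
\Psi(v)=\frac1{n^2}\sum_{p\ne q}\psi_{pq}(v(p),v(q)),
\]
where $\psi_{pq}(\sigma,\sigma')=\psi_{qp}(\sigma',\sigma)\in[0,C_t]$. We minimize it by the sampling method of \cite{GGR98}, and include the short analysis. Let $\delta=\gamma/C_t$, $\beta=\lceil1/\delta\rceil$, and $\ell=\lceil|\Sigma_t|/\delta^2\rceil$.

\begin{algorithm}[h]
\caption{Assign$(t,u)$}
\label{alg-assign}
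\textbf{Input:} A level $t$ and a frame $u$.\\
\textbf{Output:} A labeling $v:P\to\Sigma_t$.
\begin{algorithmic}[1]
\State Partition $P$ into blocks $I_1,\ldots,I_\beta$ of size at most $\lceil n/\beta\rceil$.
\State For each $i$, draw a list $Q_i$ of $\ell$ independent uniform points of $P$.
\State For every way of giving the $\beta\ell$ list entries labels in $\Sigma_t$, form a candidate as follows. Each $p\in I_i$ takes the first label $\sigma$ that minimizes the sum of $\psi_{pq}(\sigma,\text{label of the entry})$ over the entries $q$ of $Q_i$ that lie outside $I_i$.
\State Output the candidate with the smallest value of $\Psi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-assign}
The output $v$ of Assign$(t,u)$ satisfies $\E\Psi(v)\le\min\Psi+5\gamma$.
\end{lemma}
\begin{proof}
Let $v_0$ minimize $\Psi$. Obtain $v_i$ from $v_{i-1}$ by relabeling $I_i$ according to Step 3, with the entries of $Q_i$ labeled by $v_{i-1}$. Then $v_\beta$ is one of the candidates, and $Q_i$ is independent of $v_{i-1}$.

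For $p\in I_i$, let $L_p(\sigma)=n^{-1}\sum_{q\notin I_i}\psi_{pq}(\sigma,v_{i-1}(q))$. The sum in Step 3, divided by $\ell$, is an unbiased estimate of $L_p(\sigma)$ with variance at most $C_t^2/\ell$. The largest error over all $\sigma$ therefore has expectation at most $C_t\sqrt{|\Sigma_t|/\ell}\le\gamma$. It follows that $\E[L_p(v_i(p))-L_p(v_{i-1}(p))]\le2\gamma$. Accounting separately for the pairs inside $I_i$, we get
\[
\E[\Psi(v_i)-\Psi(v_{i-1})]\le4\gamma\,\frac{|I_i|}n+C_t\,\frac{|I_i|(|I_i|-1)}{n^2}.
\]
Since $|I_i|-1\le n/\beta$, the sum over all $i$ is at most $4\gamma+C_t/\beta\le5\gamma$. \qed
\end{proof}

\subsection{Algorithm Analysis}

\begin{algorithm}[h]
\caption{Approximate-MDS$(P,k,\gamma)$}
\label{alg-main}
\textbf{Input:} A metric on $P$, a dimension $k$, and the parameter $\gamma$.\\
\textbf{Output:} An embedding of $P$.
\begin{algorithmic}[1]
\State Replace $k$ by $\min\{k,\gamma^{-2}\}$; the omitted coordinates are zero.
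\State Compute the local scales, the anchors, and the anchor tree.
\State For every level $t$ and every frame $u$ with labels in $\Sigma_t$, run Assign$(t,u)$ and form the resulting embedding $y$. Keep the pair $(y,t)$ with the smallest $\Phi_t(y)$.
\State Output Smooth$(y,t)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the-main}
For every $n$-point metric, every $k\ge1$, and every $\epsilon\in(0,1)$, Algorithm \ref{alg-main} with a suitable $\gamma=\Theta(\epsilon)$ computes an embedding $x$ into $\R^k$ with $\E S(x)\le\OPT_k+\epsilon$, in $2^{2^{O(\epsilon^{-8})}}n^2$ time.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-dim}, Step 1 increases the optimum by at most $7\gamma$. Apply Lemmas \ref{lem-level} and \ref{lem-grid} to an optimal embedding in the reduced dimension. They give a level, a frame, and point labels with soft stress at most $\OPT_k+O(\gamma)$. Step 3 tries this level and this frame. By Lemma \ref{lem-assign}, the pair that it keeps has $\E\Phi_t(y)\le\OPT_k+O(\gamma)$. Theorem \ref{the-smooth} and $\OPT_k\le1$ now give $\E S(x)\le\OPT_k+O(\gamma)$.

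Step 2 takes $O(n^2+\gamma^{-2})$ time, using linear-time selection for each local scale. Every level satisfies $\log(1/t)=O(\gamma^{-6})$. Since $k\le\gamma^{-2}$, the numbers $|\Sigma_t|$, $\beta$, and $\ell$ are all $2^{O(\gamma^{-8})}$. There are $\gamma^{-5}$ levels, at most $|\Sigma_t|^{1/\gamma}$ frames per level, and $|\Sigma_t|^{\beta\ell}$ candidates per frame. A candidate is formed and evaluated in $O(kn\ell|\Sigma_t|+kn^2)$ time. Step 4 takes $O(kn^2)$ time. \qed
\end{proof}

Because $S(x)-\OPT_k$ is nonnegative, Markov's inequality applies to it. If we run the algorithm $j$ times with $\epsilon/2$ and keep the best output, its stress is at most $\OPT_k+\epsilon$ with probability at least $1-2^{-j}$.

\section{MDS for General Dissimilarities}
\label{sec-hard}

We now drop the triangle inequality and show that Theorem \ref{the-main} does not extend to this setting unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

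\subsection{Problem Description and Construction}

We use the following known result \cite{AK00,CC06}: for some constant $c_0>0$, it is NP-hard to estimate the independence number $\alpha(G)$ of an $m$-vertex cubic graph $G$ within an additive $c_0m$. We may discard the components isomorphic to $K_4$ and assume that $m$ is large. By Brooks' theorem, $G$ then has a proper $3$-coloring, which can be found in polynomial time \cite{Lov75}.

Let $\zeta\in(0,1)$ be a small constant. The set $P$ consists of the vertices of $G$ and $3m$ {\em pins}, so $n=4m$. Every point has a type in $\{1,2,3\}$. The type of a vertex is its color, and there are $m$ pins of each type. The pairs are of three kinds.
\begin{enumerate}
\item A pair is {\em rigid} if its types differ and it contains a pin. Its dissimilarity is $\sqrt{12}$ for two pins, and $\sqrt{39}$ for a pin and a vertex.
\item An {\em edge} of $G$ has dissimilarity $(\zeta m)^{-1/2}$.
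\item Every other pair is {\em idle} and has dissimilarity $\sqrt m$.
\end{enumerate}
For large $m$, the aspect ratio is at most $m$.

Let $o_1,o_2,o_3$ be unit vectors in the plane at mutual angles of $120^\circ$. An embedding is {\em ideal} if it sends each pin of type $i$ to $2o_i$, and each vertex of type $i$ to $5o_i$ or $-7o_i$. These last two points are the intersections of the circles of radius $\sqrt{39}$ around the two points $2o_j$ with $j\ne i$. Hence all rigid pairs have cost zero in an ideal embedding.

For an embedding $x$, let $L(x)$ be the sum of the squared lengths of the edges of $G$.

\begin{lemma}\label{lem-ideal}
The minimum of $L$ over the ideal embeddings is $L^*=225m/2-108\alpha(G)$.
\end{lemma}
\begin{proof}
Let $K$ be the set of vertices placed at a point $-7o_i$, and let $e(K)$ be the number of edges inside $K$. An edge has squared length $75$, $39$, or $147$ when it has zero, one, or two ends in $K$. As $G$ is cubic, $L=225m/2-108|K|+144e(K)$. Since $|K|-e(K)\le\alpha(G)$, we have $L\ge L^*$, with equality when $K$ is a maximum independent set. \qed
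\end{proof}

\subsection{Analysis of the Reduction}

Let $U$ be the number of ordered idle pairs. Below, $o(\cdot)$ refers to $m\to\infty$ with $\zeta$ fixed.

\begin{lemma}\label{lem-red}
If $\zeta$ is sufficiently small and $m$ is sufficiently large in terms of $\zeta$, then
\[
\big|n^2\,\OPT_2-U-2\zeta mL^*\big|=O(\zeta^{3/2}m^2).
\]
\end{lemma}
\begin{proof}
In the best ideal embedding, each idle pair costs at most $1$, and each edge costs at most $1$ plus its squared stretch. Thus
\begin{equation}\label{eq-up}
n^2\,\OPT_2\le U+2\zeta mL^*+3m .
\end{equation}

For the lower bound, let $x$ be optimal. Inequality (\ref{eq-energy}) does not use the triangle inequality for $d$, so it still holds. It implies that the embedded lengths of the rigid pairs sum to $O(m^2)$. Any two points form rigid pairs with all $m$ pins of some common type. Averaging the Euclidean triangle inequality over these pins gives $\sum_{p,q}\norm{x(p)-x(q)}=O(m^2)$. Since $(1-s)^2\ge1-2s$, the idle pairs cost at least $U-o(m^2)$ in total.

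By (\ref{eq-energy}) and the Cauchy--Schwarz inequality, the stretches of the $3m$ ordered edges sum to $O(m^{3/2})$. Since $(1-s)^2\ge s^2-2s$, the edges cost at least $2\zeta mL(x)-o(m^2)$. Therefore
\begin{equation}\label{eq-low}
n^2\,\OPT_2\ge U+\sum_{\rm rigid}(1-s_x)^2+2\zeta mL(x)-o(m^2).
\end{equation}
Comparing (\ref{eq-up}) and (\ref{eq-low}) shows that $\sum_{\rm rigid}(1-s_x)^2=O(\zeta m^2)$. Hence $\sum_{\rm rigid}|1-s_x|=O(\sqrt\zeta\,m^2)$.

Choose one pin of each type uniformly at random. Let $\xi_0$ be the total absolute error in the three distances among them. For a vertex $p$, let $\xi_p$ be the total absolute error in its distances to the two chosen pins of the other types. The expectation of $m\xi_0+\sum_p\xi_p$ is $O(\sqrt\zeta\,m)$, and we fix a choice that meets this bound.

A triangle depends smoothly on its side lengths near an equilateral one. As $\xi_0=O(\sqrt\zeta)$ is small, after an isometry the chosen pins lie within $O(\xi_0)$ of $2o_1,2o_2,2o_3$. Each vertex $p$ is then within $O(\xi_0+\xi_p)$ of both circles that define its ideal positions. These circles are fixed and cross transversally, so the distance from any point to their intersection is at most a constant times its larger distance to the two circles. Thus $p$ is within $O(\xi_0+\xi_p)$ of one of its ideal positions.

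Move each vertex to that position. If an edge had length $l$ and now has length $l_0\le13$, then $l^2\ge l_0^2-26|l-l_0|$. Since $G$ is cubic, Lemma \ref{lem-ideal} gives $L(x)\ge L^*-O(\sqrt\zeta\,m)$. Substituting this into (\ref{eq-low}) proves the lemma. \qed
\end{proof}

\begin{theorem}\label{the-hard}
There is a constant $\epsilon_0>0$ such that it is NP-hard to approximate $\OPT_2$ within an additive $\epsilon_0$ for positive symmetric dissimilarities on $n$ objects, even when the aspect ratio is at most $n$.
\end{theorem}
\begin{proof}
Let $\epsilon_0=\zeta^{3/2}$. Round the dissimilarities to rationals with relative error at most $1/m$. The aspect ratio is then at most $n$, and by (\ref{eq-energy}) the optimum changes by $O(1/m)$. By Lemmas \ref{lem-red} and \ref{lem-ideal}, an estimate of $\OPT_2$ within $\epsilon_0$ determines $L^*$, and hence $\alpha(G)$, within $O(\sqrt\zeta\,m)$. This is less than $c_0m$ when $\zeta$ is a sufficiently small constant. \qed
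\end{proof}

\end{document}
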